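\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\cc}[2]{\mathsf{#1}^{cc}_{#2}}
\newcommand{\yy}{\overline{y}}
\newcommand{\YY}{\overline{Y}}

\title{Separating NOF communication complexity classes PLS and TFNP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exponential lower bounds for dag-like number-on-forehead protocols. For any number of players between $3$ and $2^{n/10}$, there is a total search problem with $O(\log n)$-bit certificates whose dag-like protocols have size $2^{\Omega(n)}$. This holds even if a node may threshold a sum of arbitrary real-valued functions of the players' views. The proof uses a lifting theorem from two players that loses nothing in size. Combined with a recent two-player result, the same method separates PH from PSPACE for this range of players. Both separations are non-explicit.
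\end{abstract}

\section{Introduction}

The number-on-forehead (NOF) model of Chandra, Furst and Lipton~\cite{cfl} has $k$ players and $k$ inputs of $n$ bits, and each player sees every input but one. Its basic classes are now fairly well separated. Beame, David, Pitassi and Woelfel~\cite{bdpw} separated P from RP by counting. David and Pitassi~\cite{dp} separated NP from BPP for $\delta\log n$ players using a random masking function. Explicit separations of randomized from nondeterministic communication~\cite{klm,opt} and of quantum from randomized communication~\cite{wwy} came later.

Much less is known about \emph{dag-like} protocols, in which different histories may lead to the same state. With two players, these protocols characterize monotone circuits~\cite{razborov,sokolov17} and monotone real circuits~\cite{hp}, and they simulate cutting planes proofs. With $d+1$ players they simulate proofs whose lines are polynomial inequalities of degree $d$. For this reason Garg, G\"o\"os, Kamath and Sokolov~\cite{ggks} raised the prospect of a dag-like NOF lifting theorem. The NOF lifting theorems of~\cite{yz,wang} concern one-way communication.

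Following the two-player terminology of~\cite{gkrs}, let $\cc{TFNP}{k}$ consist of the total search problems whose solutions have certificates of polylogarithmic length. Let $\cc{PLS}{k}$ consist of those with dag-like protocols of quasipolynomial size. Then $\cc{PLS}{k}\subseteq\cc{TFNP}{k}$, and we show that the gap is exponential.

\begin{theorem}[Main Theorem]\label{main}
Let $n$ be sufficiently large and let $3\le k\le 2^{n/10}$. There is a total $k$-player search problem with $O(\log n)$-bit certificates for which every simplex dag has size at least $2^{n/21}$. In particular, $\cc{PLS}{k}\ne\cc{TFNP}{k}$.
\end{theorem}

Simplex dags, defined in Section~\ref{defs}, include ordinary dag-like protocols and allow real weights of unbounded size. The bound is optimal up to the constant in the exponent, since one player can announce another's input, after which that player can announce a solution.

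Our method also applies to the polynomial hierarchy of Babai, Frankl and Simon~\cite{bfs}. Cao, Qi and Wang~\cite{cqw} recently separated it from PSPACE for two players. We transfer their separation to the NOF model.

\begin{theorem}\label{ph}
$\cc{PH}{k}\ne\cc{PSPACE}{k}$ whenever $3\le k=k(n)\le 2^{n/10}$.
\end{theorem}

Direct counting does not prove Theorem~\ref{main}. A problem with short certificates is specified by a few cylinder intersections, so its description is shorter than that of the protocols we must exclude. The usual two-player proofs do not extend directly either. They dispose of a small rectangle by deleting its smaller side, but the Ruzsa--Szemer\'edi graphs give very small cylinder intersections with no comparably small side. Finally, discrepancy arguments stop at about $\log n$ players.

The idea is to count only part of the protocol. We start with a two-player problem with inputs $x$ and $u$, put $x$ on the forehead of player $0$, and let $u$ be a random function of all the other inputs. This combines the random mask of~\cite{dp} with the short forehead used in the counting argument of~\cite{bdpw}. Player $0$ knows $u$, and we leave that player's strategy entirely unconstrained. The other players' strategies have too short a description to be adapted to the mask. For real-valued strategies, we record only the orders they induce on the values of $x$. The two-player lower bound we need is an application of the bottleneck counting method of Haken and Cook~\cite{hc}, in the form developed for triangle dags by Sokolov~\cite{sokolov24}.

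These results fall short of the explicit lower bounds sought in~\cite{ggks}. Our mask has a truth table longer than the lower bound it yields, so we obtain no lower bound for proofs of CNF formulas. We also do not improve the $\Omega(\sqrt n)$ randomized bound for three-player Set-Disjointness~\cite{sherstov}.

\section{Definitions and Notation}\label{defs}

\subsection{Communication Complexity}

From now on we number the players $0,1,\dots,k$, so there are $k+1$ of them. The input space is $Z=X\times Y_1\times\dots\times Y_k$. Player $0$ does not see $x\in X$, and player $i\ge1$ does not see $y_i\in Y_i$. A function on $Z$ is \emph{$i$-local} if it does not depend on the input hidden from player $i$. An \emph{$i$-cylinder} is a set whose characteristic function is $i$-local. A \emph{cylinder intersection} is an intersection of cylinders.

A \emph{search problem} is a relation $S\subseteq Z\times O$. It is \emph{total} if every input has a solution. A set $T\subseteq Z$ is \emph{$o$-monochromatic} if $(z,o)\in S$ for all $z\in T$. The problem has \emph{$c$-bit certificates} if $Z$ is covered by $2^c$ monochromatic cylinder intersections.

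A \emph{cylinder circuit} is a circuit with AND, OR and NOT gates of unbounded fan-in whose leaves are characteristic functions of cylinders. Its size is its number of gates and leaves. The class $\mathsf{PH}^{cc}$ consists of the function families with cylinder circuits of constant depth and size $2^{(\log n)^{O(1)}}$. The class $\mathsf{PSPACE}^{cc}$ consists of those with cylinder formulas of this size and arbitrary depth. The subscript gives the number of players.

\subsection{Dag-like Protocols}

A \emph{simplex} is a set
\[
\Big\{z\in Z:\ \sum_{i=0}^k a_i(z)<0\Big\},
\]
where each $a_i:Z\to\mathbb R$ is $i$-local. Every cylinder intersection $\bigcap_i\Gamma_i$ is a simplex: take $a_i=1-1_{\Gamma_i}$ and subtract $1/2$ from $a_0$. For two players with inputs $x$ and $u$, a simplex has the form $\{(x,u):a(x)+b(u)<0\}$ and is called a \emph{triangle}.

A \emph{dag for $S$} is a rooted directed acyclic graph with a set $T_v\subseteq Z$ at each node $v$, such that:
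\begin{itemize}
\item[(i)] the set at the root is $Z$;
\item[(ii)] each non-leaf $v$ has two children $v',v''$, possibly equal, and $T_v\subseteq T_{v'}\cup T_{v''}$;
\item[(iii)] each leaf $v$ has a label $o\in O$, and $T_v$ is $o$-monochromatic.
\end{itemize}
Its \emph{size} is the number of nodes. Its \emph{skeleton} is the graph together with the leaf labels. A \emph{dag-like protocol} is a dag whose sets are cylinder intersections. A \emph{simplex dag} is one whose sets are simplices, and for two players it is called a \emph{triangle dag}.

\subsection{Notation}

Logarithms are to base $2$. Let $X=U=\{0,1\}^m$ and $Y_i=\{0,1\}^n$, where $m\le n$. Write $\YY=Y_1\times\dots\times Y_k$ and $\yy=(y_1,\dots,y_k)$. A \emph{mask} is a function $\phi:\YY\to U$. For a two-player search problem $S\subseteq X\times U\times O$, define
\[
\Lift(S,\phi)=\{(x,\yy,o):(x,\phi(\yy),o)\in S\}.
\]
For a function $f:X\times U\to\{0,1\}$, define $\Lift(f,\phi)(x,\yy)=f(x,\phi(\yy))$. To give every player an input of exactly $n$ bits, pad $x$ with bits that are ignored. This does not affect our lower bounds, since the padding can be fixed to zero.

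\section{Statement of Results}

The lifting theorem preserves the shape of the protocol, and hence its size and depth.

\begin{theorem}\label{lift}
Let $n$ be sufficiently large, $m\le n/4$, $2\le k\le2^{n/10}$ and $s\le2^{n/20}$.
\begin{itemize}
\item[(i)] For every $S\subseteq X\times U\times O$ with $|O|\le2^n$, there is a mask $\phi$ with the following property. If $\Lift(S,\phi)$ has a simplex dag of size at most $s$, then $S$ has a triangle dag with the same skeleton.
\item[(ii)] For every $f:X\times U\to\{0,1\}$, there is a mask $\phi$ with the following property. If $\Lift(f,\phi)$ has a cylinder circuit of size at most $s$, then $f$ has a two-player cylinder circuit with the same gates and wires.
\end{itemize}
\end{theorem}

We apply part (i) to the following two-player problem.

\begin{theorem}\label{two}
Let $m$ be sufficiently large and let $M=2m^5$. There are rectangles $A_o\times B_o$, $o\in[M]$, that cover $X\times U$ and for which the search problem
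\[
S=\{(x,u,o):x\in A_o,\ u\in B_o\}
\]
has no triangle dag of size at most $2^{m/5}$.
\end{theorem}

\begin{proof}[Proof of Main Theorem~\ref{main} from Theorems~\ref{lift} and~\ref{two}]
Let $m=\lfloor n/4\rfloor$ and $s=\lfloor2^{m/5}\rfloor$. Take $S$ from Theorem~\ref{two} and $\phi$ from Theorem~\ref{lift}(i). Then every simplex dag for $\Lift(S,\phi)$ has size greater than $2^{m/5}\ge2^{n/21}$.

The inputs with solution $o$ are those with $x\in A_o$ and $\phi(\yy)\in B_o$. The first condition defines a $1$-cylinder and the second a $0$-cylinder. These $M$ cylinder intersections cover $Z$, so the problem is total and has $O(\log n)$-bit certificates.
\end{proof}

For the second separation we use one external result. Let $\IP_m(x,u)=\sum_jx_ju_j\bmod2$.

\begin{theorem}[Cao, Qi and Wang~\cite{cqw}]\label{ip}
The family $(\IP_m)_m$ is not in $\cc{PH}{2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ph} from Theorems~\ref{lift} and~\ref{ip}]
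For each large $n$, let $m=\lfloor n/4\rfloor$ and $s=\lfloor 2^{n/20}\rfloor$. Let $F_n=\Lift(\IP_m,\phi)$, with $\phi$ given by Theorem~\ref{lift}(ii). Each bit $x_j$ is $1$-local and each bit $\phi(\yy)_j$ is $0$-local. Parity has formulas of quadratic size, so $F_n$ has a cylinder formula of size $O(m^2)$. Thus $(F_n)_n$ is in $\mathsf{PSPACE}^{cc}$.

Suppose that $(F_n)_n$ had cylinder circuits of constant depth and quasipolynomial size. For large $n$ their size would be at most $s$. Taking $n=4m$, Theorem~\ref{lift}(ii) would give two-player circuits of constant depth and quasipolynomial size for $\IP_m$. This contradicts Theorem~\ref{ip}.
\end{proof}

\section{Proof of Main Result}

\subsection{Overview of Proof}

Consider a simplex dag for $\Lift(S,\phi)$ and fix $\yy$. At each node, the real-valued functions of players $1,\dots,k$ add up to a function of $x$, which orders $X$. Player $0$ contributes a threshold, which selects an initial segment of that order.

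The skeleton and these orders form one half of a two-player protocol. We ask for which $u$ this half can be completed by a suitable choice of thresholds. It can be completed for $u=\phi(\yy)$, since player $0$ does so. If it can be completed for every $u$, we have a triangle dag for $S$. Otherwise it determines a value of $u$ that $\phi(\yy)$ must avoid.

Thus a dag that never yields a two-player protocol specifies a forbidden value of the mask at every $\yy$. Lemma~\ref{orders} shows that there are few such tables of forbidden values. Lemma~\ref{agree} then provides a mask that takes a forbidden value from every table. Lemmas~\ref{cover} and~\ref{bottle} are used only for the two-player lower bound.

\subsection{Proof of the Lifting Theorem}

\begin{lemma}\label{agree}
Let $\mathcal B$ be a family of functions from $\YY$ to $U$ with $\log|\mathcal B|<2^{kn-m}$. There is a mask $\phi$ such that every $\beta\in\mathcal B$ satisfies $\beta(\yy)=\phi(\yy)$ for some $\yy$.
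\end{lemma}

A \emph{weak order} on $X$ is a total order in which ties are allowed. A function $h:X\times\YY\to\mathbb R$ induces an \emph{order table}. This table assigns to each $\yy$ the weak order in which $x\preceq x'$ if and only if $h(x,\yy)\le h(x',\yy)$.

\begin{lemma}\label{orders}
Let $k\ge2$, $n\ge 4$ and $m\le n/4$. As $h=a_1+\dots+a_k$ ranges over all sums in which $a_i$ is real-valued and $i$-local, the logarithm of the number of order tables is at most $2k^2n\,2^{m+(k-1)n}$.
\end{lemma}

We now prove Theorem~\ref{lift}. Its hypotheses give
\begin{equation}\label{budget}
s\,k^2\,2^{m+(k-1)n}=2^{kn-m}\cdot s\,k^2\,2^{2m-n}\le2^{kn-m}\cdot2^{-n/4}.
\end{equation}

\paragraph{Part (i).}
Let $G$ be a skeleton with at most $s$ nodes. A \emph{profile} $\pi$ for $G$ assigns a weak order $\preceq_v$ on $X$ to each node $v$. An \emph{initial segment} of $\preceq_v$ is a set $I$ such that $x\in I$ and $x'\preceq_v x$ imply $x'\in I$. Call $u\in U$ \emph{feasible} for $(G,\pi)$ if there are initial segments $I_v$ of $\preceq_v$ such that:
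\begin{itemize}
\item $I_v=X$ at the root;
\item $I_v\subseteq I_{v'}\cup I_{v''}$ at every non-leaf $v$;
\item $(x,u,o)\in S$ whenever $x\in I_v$ and $v$ is a leaf labelled $o$.
\end{itemize}

If every $u$ is feasible for $(G,\pi)$, then $S$ has a triangle dag with skeleton $G$. To see this, choose segments $I_v(u)$ for each $u$, and let $r_v(x)$ be the number of elements strictly below $x$ in $\preceq_v$. If $x\in I_v(u)$, then $I_v(u)$ contains $x$ and everything strictly below it. If $x\notin I_v(u)$, then all of $I_v(u)$ lies strictly below $x$. Hence
\[
\{(x,u):x\in I_v(u)\}=\{(x,u):r_v(x)-|I_v(u)|<0\}.
\]
These sets are triangles, and feasibility gives the three conditions of a dag.

For each pair $(G,\pi)$, let $b(G,\pi)$ be an infeasible element of $U$ if one exists, and an arbitrary element otherwise. Choose a skeleton $G$ with at most $s$ nodes, and for each node choose one of the order tables counted in Lemma~\ref{orders}. These choices determine a profile $\pi(\yy)$ for each $\yy$, and so a function
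\[
\beta(\yy)=b(G,\pi(\yy)).
\]
Let $\mathcal B$ be the family of all functions obtained in this way. It is defined without reference to any mask.

There are at most $s(s^2+|O|)^s$ skeletons. By Lemma~\ref{orders} and~\eqref{budget},
\[
\log|\mathcal B|\le O(sn)+2n\,2^{-n/4}\,2^{kn-m}<2^{kn-m}
\]
for large $n$. Let $\phi$ be the mask given by Lemma~\ref{agree}.

Now take any simplex dag for $\Lift(S,\phi)$ of size at most $s$. Let $G$ be its skeleton, and write
\[
T_v=\{(x,\yy):a_{v,0}(\yy)+h_v(x,\yy)<0\},\qquad h_v=\sum_{i=1}^ka_{v,i}.
\]
The order tables of the functions $h_v$ give profiles $\pi(\yy)$ and a function $\beta\in\mathcal B$. For every $\yy$, the set $\{x:(x,\yy)\in T_v\}$ is an initial segment of the order induced by $h_v(\cdot,\yy)$. The dag conditions therefore show that $\phi(\yy)$ is feasible for $(G,\pi(\yy))$.

By the choice of $\phi$, some $\yy$ satisfies $\phi(\yy)=b(G,\pi(\yy))$. For this $\yy$ the element $b(G,\pi(\yy))$ is feasible. By the definition of $b$, every $u$ is then feasible for $(G,\pi(\yy))$. So $S$ has a triangle dag with skeleton $G$.

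\paragraph{Part (ii).}
A \emph{shape} $G$ specifies the gates and wires of a circuit of size at most $s$, and assigns each leaf to a player. A \emph{profile} $\pi$ assigns a Boolean function of $x$ to each leaf that does not belong to player $0$. Call $u$ \emph{feasible} for $(G,\pi)$ if constants can be assigned to the leaves of player $0$ so that the circuit computes $x\mapsto f(x,u)$.

If every $u$ is feasible, these constants can be viewed as functions of $u$. Every leaf then depends only on $x$ or only on $u$, and we have a two-player cylinder circuit for $f$. As before, let $b(G,\pi)$ be infeasible whenever possible.

Choose a shape $G$, and for each leaf of a player $i\ge1$ choose an $i$-cylinder. Fixing $\yy$ in these cylinders gives a profile $\pi(\yy)$. Let $\mathcal B$ consist of all the resulting functions $\yy\mapsto b(G,\pi(\yy))$. A shape is described by $O(s^2+sn)$ bits, and an $i$-cylinder with $i\ge1$ by $2^{m+(k-1)n}$ bits. So~\eqref{budget} again gives $\log|\mathcal B|<2^{kn-m}$. Take $\phi$ from Lemma~\ref{agree}.

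For any circuit of size at most $s$ that computes $\Lift(f,\phi)$, the value $\phi(\yy)$ is feasible for $(G,\pi(\yy))$ at every $\yy$. At some $\yy$ it equals $b(G,\pi(\yy))$, and there every $u$ is feasible. This gives the required two-player circuit. \qed

\subsection{Proof of the Two-Player Lower Bound}

Set
\[
p=m^{-2},\qquad M=2m^5,\qquad w=\Big\lfloor\frac m{4\log m}\Big\rfloor.
\]

\begin{lemma}\label{cover}
For large $m$, there are sets $A_o\subseteq X$ and $B_o\subseteq U$, $o\in[M]$, such that:
\begin{itemize}
\item[(i)] the rectangles $A_o\times B_o$ cover $X\times U$;
\item[(ii)] for every $J\subseteq[M]$ with $|J|\in\{1,w\}$, both $\bigcap_{o\in J}A_o$ and $\bigcap_{o\in J}B_o$ have size at most $2p^{|J|}2^m$.
\end{itemize}
\end{lemma}

Fix these sets. Let $T$ be a triangle, and let $X'\subseteq X$ and $U'\subseteq U$. The \emph{row} of $x\in X'$ is $\{u\in U':(x,u)\in T\}$. Its \emph{width} is the least number of sets $B_o$ with $x\in A_o$ needed to cover it. Columns and their widths are defined symmetrically. Shrinking $X'$ or $U'$ never increases a width.

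\begin{lemma}\label{bottle}
Let $\eta=2m\,2^{-m/4}$. If every column has width at most $2w$, then at most $\eta2^m$ rows have width greater than $w$. The same holds with rows and columns exchanged.
\end{lemma}

We now prove Theorem~\ref{two}. Suppose that $S$ has a triangle dag of size at most $2^{m/5}$. Start with $X'=X$ and $U'=U$, and process the nodes so that children come before their parents. At node $v$, delete simultaneously from $X'$ and $U'$ every row and column of $T_v$ whose width exceeds $w$. From then on, all remaining rows and columns of $T_v$ have width at most $w$.

Just before $v$ is processed, every row and column of $T_v$ has width at most $2w$. For a leaf this holds because $T_v$ lies in one rectangle $A_o\times B_o$. For a non-leaf it holds because $T_v\subseteq T_{v'}\cup T_{v''}$ and both children have been processed. By Lemma~\ref{bottle}, each node deletes at most $\eta2^m$ elements from each side.

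The total fraction deleted from each side is at most $2^{m/5}\eta=2m\,2^{-m/20}$, which is less than $1/2$ for large $m$. So at the end, $X'$ is nonempty and $|U'|>2^m/2$.

The set at the root is $X\times U$, so the row of any $x\in X'$ there is all of $U'$. Its width is at most $w$. Lemma~\ref{cover}(ii) now gives
\[
|U'|\le w\cdot2p\,2^m\le2^m/m,
\]
a contradiction. \qed

\section{Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{agree}]
Choose the $2^{kn}$ values of $\phi$ independently and uniformly from $U$. For a fixed $\beta$, the probability that $\phi$ and $\beta$ agree nowhere is
\[
(1-2^{-m})^{2^{kn}}\le\exp(-2^{kn-m})<1/|\mathcal B|.
\]
A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{orders}]
Let $N(H,D)$ be the largest number of sign vectors in $\{-,0,+\}^H$ realized by $H$ linear forms on $\mathbb R^D$. Then $N(0,D)=N(H,0)=1$.

The points that realize a given sign vector for the first $H-1$ forms make up a convex set. If the last form has more than one sign on this set, then the form is nonzero and the set meets its kernel. At most $N(H-1,D-1)$ of the sets meet this hyperplane, and each splits into at most three parts. Hence
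\[
N(H,D)\le N(H-1,D)+2N(H-1,D-1).
\]
By induction, $N(H,D)\le\sum_{j=0}^D2^j\binom Hj\le(2H+1)^D$.

The values of $a_1,\dots,a_k$ are $D=k\,2^{m+(k-1)n}$ real variables. The order table is determined by the signs of the $H=2^{2m+kn}$ expressions $h(x,\yy)-h(x',\yy)$, which are linear forms in these variables. Since $\log(2H+1)\le2m+kn+2\le2kn$, the logarithm of the number of tables is at most $2knD$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cover}]
Put each element of $X$ in each $A_o$, and each element of $U$ in each $B_o$, independently with probability $p$. The probability that some pair $(x,u)$ is uncovered is at most
\[
4^m(1-p^2)^M\le4^me^{-2m}=o(1).
\]
For a fixed $J$ with $|J|\in\{1,w\}$, the size of either intersection is binomial with mean $\mu=p^{|J|}2^m\ge2^{m/2}$. By the Chernoff bound, it exceeds $2\mu$ with probability at most $e^{-\mu/3}$. There are at most $2(M+M^w)=2^{O(m)}$ intersections to consider. So both properties hold with probability $1-o(1)$.
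\end{proof}

\begin{proof}[Proof of Lemma~\ref{bottle}]
Write $T=\{(x,u):a(x)+b(u)<0\}$. Call $x\in X'$ \emph{wide} if its row has width greater than $w$. For $J\subseteq[M]$, let $A_J=\bigcap_{o\in J}A_o$, with $A_\emptyset=X$.

For $j=0,\dots,w$ we construct a family $\mathcal J_j$ of at most $(2w)^j$ sets of size $j$, such that every wide $x$ belongs to $A_J$ for some $J\in\mathcal J_j$. Begin with $\mathcal J_0=\{\emptyset\}$.

Let $j<w$ and $J\in\mathcal J_j$. If $A_J$ contains no wide element, discard $J$. Otherwise put
\[
U_J=U'\setminus\bigcup_{o\in J}B_o.
\]
The row of every wide $x\in A_J$ meets $U_J$, since otherwise it would have width at most $j$. In particular, $U_J$ is nonempty. Choose $u\in U_J$ minimizing $b(u)$. Any row that meets $U_J$ contains $u$, so every wide $x\in A_J$ lies in the column of $u$.

That column is covered by at most $2w$ sets $A_o$ with $u\in B_o$. None of these indices $o$ belongs to $J$, because $u\in U_J$. Put the sets $J\cup\{o\}$ in $\mathcal J_{j+1}$. Doing this for every $J$ completes the inductive step.

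By Lemma~\ref{cover}(ii), the number of wide elements is at most
\[
(2w)^w\cdot2p^w2^m\le2m^{-w}2^m\le2m\,2^{-m/4}\,2^m.
\]
Here we used $2wp\le1/m$ and $w\ge m/(4\log m)-1$. The argument for columns is symmetric.
\end{proof}

\end{document}
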